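\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\av}{\mu_{\rm av}}
\newcommand{\all}{\mu_{\rm all}}

\title{The Cluster Margin Tests: Point-Wise Strong Control of the Family-Wise Error Rate for Any Configuration of Effects, with Optimal Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cluster depth tests of Frossard and Renaud were designed to give cluster-based inference a point-wise interpretation. Their theorem claims asymptotic strong control of the family-wise error rate (FWER) when the errors are stationary and no cluster contains two blocks of true effects. We show that under these conditions the FWER can be arbitrarily close to one, and we give a modification for which the claim holds in finite samples and without stationarity. We then remove the condition on the blocks. A new procedure, the cluster margin tests, controls the FWER at the time point level in finite samples, for every configuration of effects and every temporal dependence. Its power is asymptotically optimal, constants included. For an effect of length $L$ among $m$ independent Gaussian tests, it discovers most of the effect as soon as the standardized amplitude exceeds $\max\{\sqrt{2\log(m)/L},\sqrt{\log(L)/2}\}$, and no procedure with strong control can do so below this value.
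\end{abstract}

\section{Introduction}

The cluster mass test \citep{bullmore,maris} is a standard way to compare experimental conditions on M/EEG signals. It tests one hypothesis at each of $m$ time points and gains power by pooling adjacent statistics. A significant cluster, however, does not tell which of its time points carry an effect \citep{sassenhagen}. The cluster depth tests of \citet{fr} address this problem by judging each statistic according to its position within its cluster.

\subsection{Error Rates and Existing Guarantees}

The FWER is the probability of rejecting at least one true null hypothesis. Its control at level $\alpha$ is \emph{weak} if it is guaranteed when all hypotheses are true, and \emph{strong} if it is guaranteed for every set of true hypotheses. A \emph{block} of true effects is a maximal interval of time points under the alternative.

The max-$T$ and min-$p$ procedures \citep{wy} and the step-down method of \citet{troendle} have strong control, but they ignore adjacency. With independent noise their critical value grows like $\sqrt{2\log m}$, even if the effect is one long block.

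Theorem~1 of \citet{fr} states that the cluster depth tests have strong control under three restrictions: the sample size tends to infinity, the errors are stationary, and each cluster contains at most one block. The last restriction concerns the unknown effects, and their simulations show that it cannot be dropped.

Other methods make statements about sets of tests. \citet{rosenblatt} bound the number of true effects in any region. \citet{goeman} embed the cluster extent test in a closed testing procedure, so that every sufficiently large connected part of a cluster is known to contain an effect. Their procedure does not identify an individual test unless a cluster of size one is already significant. \citet{kou} estimates the support of a block down to the detection boundary of \citet{adh}, with weak error control only.

In this article we obtain point-wise strong control with none of the three restrictions, and we determine its cost in power. Section~\ref{sec:model} sets the model. Section~\ref{sec:false} shows that the theorem of \citet{fr} is false as stated (Theorem~\ref{thm:counter}) and repairs the procedure (Theorem~\ref{thm:repair}). Section~\ref{sec:margin} presents the cluster margin tests and our main result (Theorem~\ref{thm:fwer}). Section~\ref{sec:power} shows that they attain the optimal power boundaries (Theorem~\ref{thm:power}). All proofs are in the Appendix.

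The new procedure has several antecedents. Negative statistics have been used as a mirror of the null ones to control the false discovery rate \citep{barber,acchen}. \citet{arlot} combine sign symmetry with concentration of measure in multiple testing. \citet{zrnic} show that a selection that is clear in hindsight needs little correction.

\section{Massively Univariate Tests and Their Paired Form}\label{sec:model}

We consider the models and hypotheses
\begin{equation}\label{eq:model}
Y_s=X\beta_s+\epsilon_s,\qquad H_{0:s}:\ G\beta_s=0,\qquad s=1,\dots,m.
\end{equation}
The error signals of the observations, that is, the rows of $[\epsilon_1\cdots\epsilon_m]$, are exchangeable. Their dependence across time is arbitrary. As in the $t$-test, regression and one-way ANOVA, $X\beta_s$ is a constant vector under $H_{0:s}$. The statistic $F_s$ is a function of $Y_s$ and $X$.

From Section~\ref{sec:margin} on, we use the \emph{paired form}
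\begin{equation}\label{eq:paired}
y_{is}=\theta_s+e_{is},\qquad H_{0:s}:\ \theta_s=0,\qquad i=1,\dots,n,
\end{equation}
with $n\ge2$ and one of two assumptions on the error signals $e_1,\dots,e_n\in\mathbb R^m$:
\begin{itemize}
\item[(A1)] their joint distribution is unchanged when any of them are multiplied by $-1$;
\item[(A2)] they are i.i.d.\ centred Gaussian, with any covariance matrix.
\end{itemize}
Note that (A2) implies (A1). In a within-subject design, $y_i$ is the difference between two conditions for participant $i$. For two groups of size $n$ in Equation~\ref{eq:model}, $y_i$ is the difference between the $i$th members of the groups, and (A1) follows from exchangeability.

More generally, one can pair the observations and, using $X$ only, split the pairs into $n$ batches, in the manner of \citet{canay}. Suppose that a given row of $G\beta_s$ is estimable in each batch from the within-pair differences. Then the $n$ least squares estimates satisfy Equation~\ref{eq:paired} and (A1). When $G$ has several rows, $\alpha$ is divided among them.

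\section{False Discoveries in the Cluster Depth Tests}\label{sec:false}

\subsection{The Original Procedure}

A cluster is a maximal interval on which $F_s>\tau$. Let $\Prob^*$ be the distribution obtained by permuting the signals after removing the group averages \citep{terbraak}. For a permuted signal, $D_j$ is the largest statistic at the $j$th position of a cluster that does not contain the first time point, and $D_j=0$ if there is none. Put $\Psi_j(x)=\Prob^*(D_j\ge x)$.

An observed cluster with statistics $x_1,x_2,\dots$, padded with zeros, has raw $p$-values $r_j=\Psi_j(x_j)$. They are corrected, separately in each cluster, by the step-down min-$p$ rule
\begin{equation}\label{eq:troendle}
\tilde r_j=\max_{i:\,r_i\le r_j}\Prob^*\Big\{\min_{l:\,r_l\ge r_i}\Psi_l(D_l)\le r_i\Big\}.
\end{equation}
The computation is repeated from the tail by reversing time. A time point is rejected when both of its corrected $p$-values are at most $\alpha$.

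\begin{theorem}\label{thm:counter}
Consider two groups of size $n\to\infty$, with i.i.d.\ stationary Gaussian error signals and the $F$ statistic. Let $\tau$ be the $1-p$ quantile of its null distribution.
\begin{itemize}
\item[(a)] For all $\alpha,p,\delta\in(0,1)$, there are $m$, an error covariance and effects such that the cluster depth tests satisfy
\[
\liminf_n\Prob(\text{a false positive occurs and no cluster meets two blocks})\ge1-\delta .
\]
\item[(b)] For $\alpha=p=0.05$, there is an example with a single block in the whole signal and $\liminf_n{\rm FWER}\ge0.052$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:counter}. The failure comes from running the step-down rule separately in each cluster. A null point at depth $j$ just before a block is corrected for only $j$ depths, because the block removes the others. Different clusters remove different depths, so the errors can accumulate like $\alpha\sum_j1/j$. In addition, the head and the tail each spend the full level $\alpha$. The examples use periodic or nearly periodic errors, and they do not contradict the simulations of \citet{fr}.

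\subsection{A Finite-Sample Correction}

Let $h_s$ and $t_s$ be the depths of $s$ from the head and from the tail of its cluster. Fix in advance a real score $\phi(j,x)$ that is non-decreasing in the depth $j$. To balance the depths as the original procedure does, $-\phi(j,x)$ can be the probability, under a working model of the noise, that some point has $h_s\ge j$ and $F_s\ge x$. The working model need not be correct.

\begin{algorithm}[H]
For a statistical signal $F$, let $\Lambda(F)=\max_{s:F_s>\tau}\phi(\max(h_s,t_s),F_s)$, with $\max\emptyset=-\infty$. Clusters at the ends of the signal are kept.\\
Let $F^{(1)}$ be the observed signal. Compute $F^{(2)},\dots,F^{(n_P)}$ from independent uniform permutations of the raw data.\\
Reject each $s$ in an observed cluster for which
$p_s=n_P^{-1}\#\{i:\Lambda(F^{(i)})\ge\phi(\min(h_s,t_s),F_s)\}\le\alpha$.
\caption{Corrected cluster depth tests.}\label{algo:repair}
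\end{algorithm}

\begin{theorem}\label{thm:repair}
Under the model in Equation~\ref{eq:model}, for every sample size and every configuration of effects, the following holds with probability at least $1-\alpha$. Each time point $s$ rejected by Algorithm~\ref{algo:repair} satisfies $a\le s\le b$ for some time points $a,b$ under the alternative in its cluster. In particular, there is no false positive in any cluster that meets at most one block.
\end{theorem}

The proof, in Appendix~\ref{app:repair}, applies the max-$T$ argument to intervals. For $\phi(j,x)=j$ it is the argument of \citet{goeman}. The conclusion claimed by \citet{fr} is thus recovered without asymptotics or stationarity. Null points between two blocks remain unprotected, and we now turn to them.

\section{Point-Wise Significance for Any Configuration: the Cluster Margin Tests}\label{sec:margin}

\subsection{The Cluster Margin Tests Algorithm}

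For an interval $W$, let $y_{iW}=\sum_{s\in W}y_{is}$, with average $\bar y_W$ over $i$, and define
\[
\hat\sigma_W^2=\sum_i(y_{iW}-\bar y_W)^2,\qquad
T_W=\frac{\sum_iy_{iW}}{\hat\sigma_W},\qquad
R_s=\frac{\sum_iy_{is}}{(\sum_iy_{is}^2)^{1/2}}=\frac{T_s}{(1+T_s^2/n)^{1/2}} .
\]
We assume that all $\hat\sigma_W$ are almost surely positive. Up to a constant factor, $T_W$ is the $t$ statistic of the signal summed over $W$. The statistic $R_s$ is an increasing function of the point-wise $t$ statistic. Finally, let
\[
\rho=\max\{0,\ 1-2n^{-1}\log(4m^2/\alpha)\}^{1/2}.
\]

The procedure has three parameters: an integer $K\ge1$ and numbers $d\ge0$ and $u>0$. It retains a cluster if the cluster beats, by a margin $2u$, the weakest of the $K+1$ best separated competitors. It then reads the retained clusters point-wise. When $d=0$, they are rejected entirely.

\begin{algorithm}[H]
Call $s$ a \emph{hole} if $R_s\le u-d$. The clusters are the maximal intervals without a hole.\\
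Let $M_K$ be the maximum of $\min_lT_{W_l}$ over all intervals $W_0<W_1<\dots<W_K$ with a hole strictly between any two consecutive ones. These intervals may contain holes. Set $M_K=0$ if the maximum is negative or if no such intervals exist.\\
Retain each cluster that contains an interval $W$ with $\rho T_W>M_K+2u$.\\
In the retained clusters, declare $\theta_s>0$ whenever $R_s>u+d$.\\
Repeat these steps on $-y$ to declare negative effects.
\caption{Cluster margin tests with parameters $(K,d,u)$.}\label{algo:margin}
\end{algorithm}

The computation takes polynomial time. To decide whether $M_K\ge x>0$, take the interval with $T_W\ge x$ that ends first, move past the next hole, and repeat.

\subsection{Strong Control of the FWER and Limitations}

Under (A1), let $\eta(u)=e^{-u^2/4}$. Under (A2), we may instead take $u<\sqrt n$ and let $\eta(u)$ be the null probability that $R_s>u$, which is the one-sided $p$-value of a $t$-test.

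\begin{theorem}\label{thm:fwer}
Under the model in Equation~\ref{eq:paired} and (A1) or (A2), fix a finite set of triples $(K,d,u)$ such that
\begin{equation}\label{eq:budget}
60\sum_{(K,d,u)}K\,\eta(u)\le\alpha .
\end{equation}
Run Algorithm~\ref{algo:margin} for each triple and pool the declarations. Then, for all $n$, $m$ and $\theta\in\mathbb R^m$, the probability of at least one false declaration is at most $\alpha$. In particular, the FWER is strongly controlled at the time point level.
\end{theorem}

The proof is in Appendix~\ref{app:fwer} and has two steps. First, we cut time into cells, each of which is likely to contain a hole and unlikely to contain a null statistic above $u+d$. Second, we show that a cluster that wins by the margin $2u$ is likely to touch one of $2K$ cells that do not depend on the signs of the errors. The holes in the neighbouring cells confine the cluster. Hence at most $4K$ cells can produce an error, however large $m$ is.

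The parameter $K$ is not an assumption on the number of blocks, and it affects only the power. No tuning is needed with the \emph{default} set of triples, which contains all integers $1\le K\le m$ and $0\le d\le\sqrt n$ with
\begin{equation}\label{eq:default}
u=2\sqrt{\log\{60K^2(K+1)(d+1)(d+2)/\alpha\}} .
\end{equation}
It satisfies Equation~\ref{eq:budget} with $\eta(u)=e^{-u^2/4}$, since $\sum_{K\ge1}\frac1{K(K+1)}=\sum_{d\ge0}\frac1{(d+1)(d+2)}=1$.

For Gaussian errors, $\alpha=0.05$ and the single triple with $K=1$ and $d=0$, clusters are formed at the one-sided level $1/1200$. For large $n$ this gives $u\approx3.14$, whatever $m$ is. By comparison, the Bonferroni critical value for $64\times614$ tests is $4.84$.

The procedure is nevertheless conservative in small samples. The margin $2u$ is substantial, particularly under (A1), and nothing is rejected when $n\le2\log(4m^2/\alpha)$. Splitting $\alpha$ between this procedure and Troendle's protects against such a loss.

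\subsection{Extension to Multi-Channel and Spatial Data}

Theorem~\ref{thm:fwer} uses neither stationarity nor any physical meaning of the order of the tests. It therefore holds for concatenated channels, and for spatial data listed along any path chosen in advance. The choice of the path affects only the power.

\section{Optimal Power}\label{sec:power}

Let the $e_{is}$ be independent standard normal. Let $\theta_s=\mu/\sqrt n>0$ on a union $B$ of $k$ disjoint intervals of length $L$, and $\theta_s=0$ elsewhere. The intervals may be arbitrarily close to one another. The \emph{average power} is the expected proportion of $B$ that is rejected. The \emph{complete power} is the probability that all of $B$ is rejected. Define
\[
\av=\max\Big\{\sqrt{\tfrac{2\log m}{L}},\ \sqrt{\tfrac{\log L}{2}}\Big\},\qquad
\all=\max\Big\{\sqrt{\tfrac{2\log m}{L}},\ \sqrt{2\log L}\Big\}.
\]

\begin{theorem}\label{thm:power}
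Fix $k\ge1$ and $\alpha,\gamma\in(0,1)$. Let $m\to\infty$ and $n/\log m\to\infty$, and let $L$ be any sequence with $1\le L\le m/k$.
\begin{itemize}
\item[(a)] For every placement of the intervals, the default cluster margin tests have average power tending to one if $\mu\ge(1+\gamma)\av$. They have complete power tending to one if $\mu\ge(1+\gamma)\all$.
\item[(b)] Consider any procedure with ${\rm FWER}\le\alpha$ for all $\theta$ in this Gaussian model. If $\mu\le(1-\gamma)\av$, its average power is at most $\alpha+o(1)$ for some placement. The same holds for its complete power if $\mu\le(1-\gamma)\all$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:power}. The competitors in (b) may know $k$, $L$, $\mu$ and the error distribution, whereas the procedure in (a) uses none of them.

The first term of each boundary is the cost of detecting a short block \citep{adh}. The second is the cost of point-wise strong control, which does not arise in the estimation problem of \citet{kou}. When $kL\le m/2$, the max-$T$ and Troendle procedures need $\mu^2$ of about $2\log m$ for high average power. Since $\mu^2$ is proportional to $n$, the cluster margin tests asymptotically need at most a quarter of their sample size for every $L\ge4$. For $L$ of order $\log m$, the requirement falls from $2\log m$ to $\frac12\log\log m$.

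\section{Conclusion}

The cluster depth tests do not control the FWER under the conditions stated for them, but Algorithm~\ref{algo:repair} does, in finite samples. The cluster margin tests extend the control to every configuration of effects and attain the optimal boundaries for average and complete power. Their validity holds for any temporal dependence. Their optimality is proved for white noise and a fixed number of blocks, and we have not studied their power by simulation.

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:counter}}\label{app:counter}

\paragraph{Periodic errors.}
Let each error signal repeat $\nu\ge3$ independent standard normal values with period $\nu$. This process is stationary. The \emph{phase} of $s$ is $s\bmod\nu$. All null time points of phase $a$ share the same parametric $p$-value $U_a$. The $U_a$ are independent and uniform, and such a point is above the threshold if and only if $U_a<p$. On the blocks we let the groups differ by $1$, so that $F_s\to\infty$ in probability there.

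The residuals are periodic, and so is each permuted statistical signal. A permuted cluster that avoids time $1$ follows a sub-threshold point, which recurs $\nu$ steps later. Hence $D_l=0$ for $l\ge\nu$.

The empirical covariance of the $\nu$ residual columns tends to the identity. Apply the permutation central limit theorem \citep{hajek} to their linear combinations. It shows that the permutation distribution of the $\nu$ statistics converges weakly, in probability, to that of independent $\chi^2_1$ variables. The limit is continuous, so a union bound over the phases gives
\begin{equation}\label{eq:raw}
\Psi_j(x)\le\nu(1-p)p^{j-1}v+o_P(1),\qquad j<\nu,
\end{equation}
uniformly in $x>\tau$, where $v$ is the parametric $p$-value of $x$. In particular, the raw $p$-values of points in a block tend to zero. Those at depths $l\ge\nu$ equal zero.

We have $\Prob^*\{\Psi_l(D_l)\le r\}\le r$, and $\Psi_l(D_l)=1$ for $l\ge\nu$. So when $r_i<1$, the $i$th term in Equation~\ref{eq:troendle} is at most $r_i\,\#\{l<\nu:r_l\ge r_i\}$. This gives two rules:
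\begin{itemize}
\item[(R1)] if $r_j\le\alpha/\nu$, then $\tilde r_j\le\alpha$;
\item[(R2)] if $r_j\le\alpha/j$, and $r_l\le\alpha/\nu$ for all $j<l<\nu$, then $\tilde r_j\le\alpha$.
\end{itemize}
For (R2), a term with $r_i>\alpha/\nu$ counts only depths $l\le j$. All these statements also hold from the tail.

\paragraph{Part (a).}
Choose $J$ such that $\lambda=\frac\alpha2\sum_{j\le J}1/j>2/\delta$. Put
\[
v_j=\frac{\alpha}{2j\nu(1-p)p^{j-1}},\qquad j\le J,
\]
and take $\nu>J+1$ so large that all $v_j<p$. The signal consists of $\nu$ blocks of length $\nu$, with null gaps of length $\nu+1$ between them and at both ends. The points just before successive blocks are $2\nu+1$ apart, so they cover all phases. With indices modulo $\nu$, define
\[
E_{a,j}=\{U_{a-j}>p,\ \ U_{a-i}<p\text{ for }0<i<j,\ \ U_a<v_j\},\qquad E_a=\bigcup_{j\le J}E_{a,j}.
\]

On $E_{a,j}$, every gap contains a sub-threshold point. Thus no cluster meets two blocks, and no cluster meeting a block reaches an end of the signal. Let $s$ be the null point of phase $a$ just before a block. Its depth from the head is $j$, and $r_j\le\alpha/(2j)+o_P(1)$ by Equation~\ref{eq:raw}. Outside an event of vanishing probability, the block occupies the next $\nu$ depths and (R2) applies. The depth of $s$ from the tail then exceeds $\nu$, so (R1) applies from the tail. Hence $s$ is rejected.

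It remains to show that some $E_a$ is likely to occur. For fixed $a$, the $E_{a,j}$ are disjoint and have probabilities $\alpha/(2j\nu)$. So $C=\sum_a1_{E_a}$ has mean $\lambda$. Two events $E_a$ and $E_b$ are independent if their phases are at circular distance more than $J$. For any $a\ne b$, their intersection has probability at most $\max_jv_j^2=O(\nu^{-2})$. Therefore ${\rm Var}(C)\le\lambda+O(1/\nu)$. By Chebyshev's inequality, $\Prob(C=0)\le1/\lambda+O(1/\nu)<\delta$ for large $\nu$.

\paragraph{Part (b).}
Take $\nu=3$, $m=12$ and the single block $\{7,8,9\}$. Put
\[
v=\frac{\alpha}{3(1-p)},\qquad v'=\frac{\alpha-3(1-p)p^2}{3(1-p)^2}.
\]
Both are less than $p$. The statements below hold outside an event of vanishing probability.

Since $3(1-p)p^2<\alpha/3$, Equation~\ref{eq:raw} and (R1) show that every point at depth at least $2$ passes the test in that direction. By (R2), the first point of a cluster of length at least $2$ passes if its parametric $p$-value is below $v$. Now consider a cluster of length one, with statistic $x$ and parametric $p$-value $U$. Its corrected $p$-value is at most
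\[
\Prob^*(D_1\ge x\text{ or }D_2>0)=3(1-p)^2U+3(1-p)p^2+o_P(1),
\]
so it passes in both directions if $U<v'$. We obtain the following disjoint cases.
\begin{center}
\begin{tabular}{llll}
\hline
Phases above $\tau$ & Condition & False positive at & Probability\\ \hline
$0$ & $U_0<v$ & $6$ & $(1-p)^2v$\\
$1$ & $U_1<v$ & $10$ & $(1-p)^2v$\\
$2$ & $U_2<v'$ & $5$ & $(1-p)^2v'$\\
$2,0$ & none & $6$ & $(1-p)p^2$\\
$1,2$ & none & $10$ & $(1-p)p^2$\\
$0,1$ & $\min(U_0,U_1)<v$ & $3$ or $4$ & $(1-p)\{p^2-(p-v)^2\}$\\ \hline
\end{tabular}
\end{center}
For $\alpha=p=0.05$, the probabilities add up to $0.05208\ldots$ \qed

\paragraph{Non-singular errors.}
Add independent white noise of variance $\omega_n\to0$. The limits of the observed and permuted signals do not change. The depths $l\ge\nu$ now add at most $\Prob^*(D_\nu>0)=o_P(1)$ to each term of Equation~\ref{eq:troendle}, and their raw $p$-values are $o_P(1)$. Every comparison with $\alpha$ above is strict in the limit, so the same lower bounds hold. They strictly exceed $1-\delta$ and $0.052$, and the sequence $\omega_n$ is arbitrary. A diagonal argument therefore gives the theorem for some fixed positive variance as well.

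\subsection{Proof of Theorem~\ref{thm:repair}}\label{app:repair}

Let $N$ be the set of null time points. Let $\Lambda_0(F)$ be the maximum of $\phi(|W|,F_s)$ over all intervals $W\subset N$ on which $F>\tau$, and over the endpoints $s$ of $W$. For such a pair, $|W|\le\max(h_s,t_s)$, so $\Lambda_0\le\Lambda$.

The statistic $\Lambda_0$ depends only on the columns in $N$, and the joint distribution of these columns is invariant under permutation of the observations. Its permutation $p$-value
\[
p_0=n_P^{-1}\#\{i:\Lambda_0(F^{(i)})\ge\Lambda_0(F^{(1)})\}
\]
thus satisfies $\Prob(p_0\le\alpha)\le\alpha$ \citep{hemerik}.

Suppose that $s$ is rejected, and that the interval from the head of its cluster to $s$, or from $s$ to the tail, lies in $N$. Then $\Lambda_0(F^{(1)})\ge\phi(\min(h_s,t_s),F_s)$, and so $p_0\le p_s\le\alpha$. Hence, when $p_0>\alpha$, both intervals contain a true effect for every rejected $s$. \qed

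\subsection{Proof of Theorem~\ref{thm:fwer}}\label{app:fwer}

\paragraph{Randomization.}
Let $e_W\in\mathbb R^n$ be the vector of errors summed over $W$, and let $\theta_W=\sum_{s\in W}\theta_s$. Define
\[
\sigma_W=\|e_W\|,\qquad Z_W=\sum_ie_{iW}/\sigma_W,\qquad S_W=n\theta_W/\sigma_W+Z_W .
\]
Since $\hat\sigma_W^2=\sigma_W^2(1-Z_W^2/n)$, we have $T_W=S_W(1-Z_W^2/n)^{-1/2}$. As $R_s$ is increasing in $T_s$, and equals $Z_s$ when $\theta_s=0$,
\begin{equation}\label{eq:RZ}
R_s\le Z_s\quad\text{for all }s\in N:=\{s:\theta_s\le0\}.
\end{equation}

Under (A1), multiply the error signals by independent random signs $\xi_1,\dots,\xi_n$. Under (A2), multiply the error matrix on the left by a uniform orthogonal matrix $O$, and let $\xi=O^\top(1,\dots,1)^\top$. Neither operation changes the distribution of the data or the $\sigma_W$. Conditionally on the original errors,
\[
Z_W=\langle\xi,w_W\rangle
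\]
for fixed unit vectors $w_W$. Here $\xi$ is uniform on $\{-1,1\}^n$ or on the sphere of radius $\sqrt n$. In both cases, $\xi$ and $-\xi$ have the same distribution.

Let $\Omega$ be the event that $Z_W^2\le2\log(4m^2/\alpha)$ for all $W$. Hoeffding's inequality for random signs and a union bound give $\Prob(\Omega^c)\le\alpha/2$ under (A1), hence also under (A2). On $\Omega$,
\begin{equation}\label{eq:scale}
S_W>0\ \Longrightarrow\ T_W\ge S_W,\qquad\qquad T_W>0\ \Longrightarrow\ S_W\ge\rho T_W .
\end{equation}

Fix a triple and write $\eta=\eta(u)$. We show that the conditional probability that $\Omega$ occurs and some $s\in N$ is declared positive is at most $15K\eta$. The same bound applies to $-y$, with the same event $\Omega$. Equation~\ref{eq:budget} then bounds the total error by $\alpha/2+30\sum K\eta(u)\le\alpha$.

From now on, all probabilities are conditional on the original errors. For a function $f$ of $\xi$, let
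\[
q(f)=\min\{t:\Prob(f\le t)\ge\eta\}.
\]
An empty maximum and its quantile $q$ are both set to $-\infty$.

\begin{lemma}\label{lem:conc}
Let $f$ be a maximum of finitely many functions $c+\langle\xi,w\rangle$ with $\|w\|=1$. Then
\[
\Prob\{f<q(f)\}\le\eta,\qquad\Prob\{f>q(f)+2u\}\le\eta .
\]
Moreover, $\Prob\{\langle\xi,w\rangle>u\}\le\eta$ for every unit vector $w$.
\end{lemma}

\begin{proof}
The first bound follows from the definition of $q$. The last one is Hoeffding's inequality on the cube, and the definition of $\eta$ on the sphere.

For the second bound, note that $f$ is convex and $1$-Lipschitz, and that $A=\{f\le q(f)\}$ has probability at least $\eta$. So $f>q(f)+2u$ implies that $\xi$ is at distance more than $2u$ from the convex hull of $A$. On the cube, \citet{talagrand} proves that
\[
\mathbb E\exp\{{\rm dist}(\xi,{\rm conv}A)^2/8\}\le1/\Prob(A).
\]
Markov's inequality then gives the bound $e^{-u^2/2}/\eta=\eta$.

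On the sphere, L\'evy's isoperimetric theorem states that caps have the smallest neighbourhoods among sets of a given measure \citep[Section~2.1]{ledoux}. The cap $\{\xi_1\le-u\}$ has measure $\eta$. Its closed Euclidean $2u$-neighbourhood contains $\{\xi_1\le u\}$, which has measure $1-\eta$. The bound follows.
\end{proof}

\paragraph{Step 1: cells.}
For an interval $I$, let $g_I=\max_{s\in I\cap N}Z_s$. Going from left to right, add time points to the current cell $I$ until $q(g_I)\ge d-u$. Then \emph{close} the cell and start a new one. This partitions $\{1,\dots,m\}$ into cells that do not depend on $\xi$. Only the last cell may fail to be closed.

If a closed cell $I$ has no hole, Equation~\ref{eq:RZ} gives $\max_{s\in I\cap N}(-Z_s)<d-u\le q(g_I)$. The left side has the distribution of $g_I$. By Lemma~\ref{lem:conc},
\begin{equation}\label{eq:hole}
\Prob(\text{a given closed cell has no hole})\le\eta .
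\end{equation}

Call $s\in N$ a \emph{spike} if $R_s>u+d$. Let $I$ be any cell and $t$ its last point. The cell was not closed before $t$, so $q(g_{I\setminus\{t\}})<d-u$. By Equation~\ref{eq:RZ} and the second bound of the lemma, $I\setminus\{t\}$ contains a spike with probability at most $\eta$. By the last bound, $t$ is a spike with probability at most $\eta$. Thus
\begin{equation}\label{eq:spike}
\Prob(\text{a given cell has a spike})\le2\eta .
\end{equation}

\paragraph{Step 2: marked cells.}
A \emph{run} is a non-empty union $J$ of consecutive cells. Let $f_J=\max_{W\subset J}S_W$. A \emph{chain} is a sequence of runs $J_0<\dots<J_K$ with at least one cell between any two consecutive runs. Put
\[
x=\max_{\text{chains}}\ \min_l\ q(f_{J_l}),
\]
with $x=-\infty$ if there is no chain.

Going from left to right, add cells to the current run $J$ until $q(f_J)>x$. At that point the run is complete. Mark its last cell and the following cell, if there is one, and call these one or two cells a \emph{group}. Start a new run after the group.

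At most $K$ runs are completed. Indeed, $K+1$ complete runs would form a chain with all quantiles above $x$. There are therefore at most $K$ groups. The unmarked cells form at most $K+1$ maximal runs, and each of them has $q(f_J)\le x$. None of these objects depends on $\xi$.

\paragraph{Step 3: the good event.}
If chains exist, fix one that attains $x$. Consider the following conditions.
\begin{enumerate}
\item[(i)] In this chain, $f_{J_l}\ge x$ for all $l$, and the cell following $J_l$ has a hole for all $l<K$. This condition is void if there is no chain.
\item[(ii)] Each maximal unmarked run has $f_J\le x+2u$.
\item[(iii)] There is no spike in a group or in a cell adjacent to a group. Each closed cell adjacent to a group has a hole.
\end{enumerate}
We use Lemma~\ref{lem:conc} and Equations~\ref{eq:hole} and~\ref{eq:spike}. Condition (i) fails with probability at most $(2K+1)\eta$, and (ii) with probability at most $(K+1)\eta$. Condition (iii) fails with probability at most $4K\cdot2\eta+2K\eta$. The sum is $(13K+2)\eta\le15K\eta$.

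Suppose that (i), (ii), (iii) and $\Omega$ all hold. We claim that $M_K\ge x$. This is trivial if $x\le0$. Otherwise, (i) provides $K+1$ intervals separated by holes, with $T_W\ge S_W\ge x$ by Equation~\ref{eq:scale}.

Now take a retained cluster and an interval $W$ in it with $\rho T_W>M_K+2u$. Equation~\ref{eq:scale} gives $S_W>x+2u$. By (ii), $W$ is not contained in an unmarked run, so the cluster meets a group. Each cell adjacent to this group either has a hole, by (iii), or is the last cell. In both cases the cluster cannot extend beyond it. So the cluster lies within the group and its adjacent cells, and by (iii) it contains no spike. No point of $N$ is declared positive. \qed

\subsection{Proof of Theorem~\ref{thm:power}}\label{app:power}

Let $\mu_*$ denote $\av$ or $\all$, according to the criterion. Then $\mu_*\le\sqrt{2\log m}=o(\sqrt n)$. Also $\mu_*\to\infty$, as one sees by comparing $L$ with $\sqrt{\log m}$. Let $\zeta_W=\sum_ie_{iW}/\sqrt{n|W|}$, which is standard normal.

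\paragraph{Part (a).}
Each $\hat\sigma_W^2/|W|$ is $\chi^2_{n-1}$, and there are at most $m^2$ intervals. Since $n/\log m\to\infty$, we have $\rho\to1$ and, uniformly in $W$,
\begin{equation}\label{eq:T}
T_W=(1+o_P(1))\big(\mu|W\cap B|/\sqrt{|W|}+\zeta_W\big).
\end{equation}
By \citet{shao}, $\max_W\zeta_W/\sqrt{2\log m}\to1$ in probability, where the maximum is over all intervals. A union bound gives $\min_{s\in B}\zeta_s\ge-\sqrt{2\log L}-O_P(1)$.

We use the default triple with $K=k$, taking $d=\lceil\mu_*\rceil$ for average power and $d=0$ for complete power. By Equation~\ref{eq:default}, $u=o(\mu_*)$. For $|c|<\sqrt n$, the event $R_s>c$ is the event $T_s>c(1-c^2/n)^{-1/2}$. So the thresholds $u\pm d$ change only by a factor $1+o(1)$ on the scale of $T_s$.

First, $B$ has no hole with probability tending to one. For average power, $\sqrt{2\log L}\le2\mu_*$, so
\[
\min_{s\in B}(\mu+\zeta_s)\ge-(1-\gamma)\mu_*-O_P(1),\qquad\text{whereas}\qquad u-d=-(1+o(1))\mu_* .
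\]
For complete power, the same minimum is at least $\gamma\mu_*-O_P(1)$, whereas $u-d=o(\mu_*)$.

Second, suppose that $B$ has no hole, and take $k+1$ intervals separated by holes. Each of the $k$ intervals of $B$ meets at most one of them, so one of them is disjoint from $B$. Equation~\ref{eq:T} gives
\[
M_k+2u\le(1+o_P(1))\sqrt{2\log m}+o(\mu_*)\le(1+o_P(1))\mu_*\sqrt L .
\]
On the other hand, each of the $k$ intervals $W$ of $B$ has $\rho T_W\ge(1+\gamma-o_P(1))\mu_*\sqrt L$. With probability tending to one, $B$ therefore lies in retained clusters.

When $d=0$, retained clusters are rejected entirely, so the complete power tends to one. When $d=\lceil\mu_*\rceil$, we have $u+d=(1+o(1))\mu_*$. Each $s\in B$ then has $R_s>u+d$ with the same probability, which tends to one. So the average power tends to one.

\paragraph{Part (b).}
We use likelihood ratios of mixtures, following \citet{ingster}, and the following standard fact.

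\begin{lemma}\label{lem:mix}
Let $V_1,\dots,V_j$ be independent standard normal, with $j\to\infty$. Let $0\le a\le c\sqrt{2\log j}$ for a fixed $c<1$. Then $j^{-1}\sum_ie^{aV_i-a^2/2}\to1$ in $L^1$.
\end{lemma}

\begin{proof}
Let $z=(\log j)^{1/4}$ and discard the terms with $V_i>a+z$. The discarded part is non-negative and has mean $\Prob(V_1>z)\to0$. The remaining part has variance at most $j^{-1}e^{a^2/2+az}\to0$.
\end{proof}

By passing to subsequences, we may assume that the same term always attains the maximum defining $\mu_*$.

\emph{The first term is the maximum.} Then $L\log L\le4\log m$, so $j=\lfloor m/(kL)\rfloor$ satisfies $\log j\sim\log m$. Take $kj$ disjoint intervals of length $L$ and divide them into $k$ families of size $j$. Form $B$ by drawing one interval uniformly from each family.

The likelihood ratio of this mixture to the full null is a product of $k$ independent averages as in Lemma~\ref{lem:mix}, with $a=\mu\sqrt L$. It tends to one in $L^1$. So under the mixture, the probability of any rejection is at most $\alpha+o(1)$. The same bound then holds for some placement, and it bounds both powers.

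\emph{The second term is the maximum.} Then $b=|B|=kL\to\infty$. Fix any placement, and let $P$ be the distribution of the data. Under $P$, the likelihood ratio for removing the effect at $s\in B$ is
\[
\ell_s=e^{-\mu\zeta_s-\mu^2/2}.
\]
We regard $\zeta_s=n^{-1/2}\sum_iy_{is}-\mu$ as a function of the data.

For complete power, remove the effect at one uniformly chosen point of $B$. The likelihood ratio $b^{-1}\sum_{s\in B}\ell_s$ tends to one in $L^1$ by Lemma~\ref{lem:mix}. Under this mixture, rejecting all of $B$ entails a false positive, so it has probability at most $\alpha$. Its probability under $P$ is thus at most $\alpha+o(1)$.

For average power, we have $e^{\mu^2}\le b^{(1-\gamma)^2/2}$. Remove the effect at each point of $B$ independently with probability $\pi=b^{-3/4}$, and let $\bar P$ be the mixture. Its likelihood ratio to $P$ is $\prod_{s\in B}(1-\pi+\pi\ell_s)$. The second moment of this ratio is
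\[
\{1+\pi^2(e^{\mu^2}-1)\}^b\le\exp(b^{-1/2}e^{\mu^2})\to1 .
\]
Hence the total variation distance between $P$ and $\bar P$ tends to zero.

Fix $c,\delta>0$. Let $A$ be the event that at least $\delta b$ points $s\in B$ with $\zeta_s\le c$ are rejected. Under $\bar P$, given the data, the removals are independent. The effect at $s$ remains with probability
\[
\frac{1-\pi}{1-\pi+\pi\ell_s}\le\frac1{1+\pi\ell_s}.
\]
On $A$, the conditional probability of no false positive is therefore at most
\[
\big(1+\pi e^{-c\mu-\mu^2/2}\big)^{-\delta b}.
\]
This tends to zero, because
\[
b\pi e^{-c\mu-\mu^2/2}\ge b^{\{1-(1-\gamma)^2\}/4}e^{-c\mu}\to\infty .
\]
Strong control bounds the probability of a false positive under $\bar P$ by $\alpha$. It follows that $\bar P(A)\le\alpha+o(1)$, and so $P(A)\le\alpha+o(1)$. The average power under $P$ is at most $P(A)+\delta+P(\zeta_s>c)$. Letting $m\to\infty$, and then $\delta\to0$ and $c\to\infty$, completes the proof. \qed

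\end{document}
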